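\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,palatino}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singular contact structures along a hypersurface]{Singular contact structures along a hypersurface: from one local formula to global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D10, 53D35, 57R17}

\begin{abstract}
In this article we give a short proof of the theorem of Miranda and Oms that every closed two-sided hypersurface of an almost contact manifold is the critical set of a $b^{2k}$-contact form, together with its versions for poles of odd order and for folds. The known proof quotes the Honda--Huang theorem on approximation by convex hypersurfaces. We prove this approximation directly, in all dimensions at once, using a plug given by one formula: the sheared graph of a theta function.
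\end{abstract}

\maketitle

\section{Introduction}

A $b^m$-contact form is a contact form with a pole of order $m$ along a hypersurface, called its critical set. Miranda and Oms \cite{MO} introduced these forms and showed that the critical set can be prescribed. The following statement gathers their existence results \cite[Section 11]{MO}.

\begin{theorem*}
Let $M$ be an almost contact manifold of dimension $2n+1\geq 3$, let $Z\subset M$ be a closed two-sided hypersurface, and let $m\geq1$.
\begin{enumerate}
\item If $m$ is even, $Z$ is the critical set of a $b^m$-contact form on $M$.
\item If $m$ is odd, the union of $Z$ and a parallel copy $Z'$ is the critical set of a $b^m$-contact form on $M$.
\item The union $Z\cup Z'$ is the folding hypersurface of a folded contact form on $M$.
\end{enumerate}
If $Z$ is convex, with dividing set $\Sigma$, for a given contact structure $\xi=\ker\alpha$ on $M$, these forms can be chosen to define $\xi$ outside any given neighbourhood of $Z$. In \textup{(1)} and \textup{(2)} the rank of the distribution then drops exactly along $\Sigma$ \textup{(}and its copy in $Z'$\textup{)}, where the induced structure is contact.
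\end{theorem*}

Non-compact hypersurfaces are covered in Remark \ref{rem:open}.

The proof in \cite{MO} has three stages. One puts a contact structure on $M$, using the theorem of Borman, Eliashberg and Murphy \cite{BEM}. One makes $Z$ convex. Finally, one changes the normal coordinate to create the pole. The first stage does not involve $Z$: it is the case $Z=\emptyset$ of the statement, and we quote it as well. The third takes a few lines, which we include.

The difficulty of prescribing $Z$ lies in the second stage. In dimension three it is a theorem of Giroux \cite{Gi91}. In higher dimensions it is a theorem of Honda and Huang, whose article, now joint with Breen and Christian \cite{BCHH}, uses folded pieces called mushrooms and open book techniques. The simplest proof we know of is that of Eliashberg and Pancholi \cite{EP}, which is the one quoted in \cite{MO}. Its main step is the construction of a \emph{plug}, a local deformation that traps a prescribed set of characteristics and barely displaces the others. It is carried out by an induction involving auxiliary two-parameter families of hypersurfaces. Some such deformation is needed, since $C^2$-small perturbations do not suffice in general \cite{Ch}. Finer existence results for $b$-contact structures, mainly in dimension three, are due to Cardona and Oms \cite{CO}.

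We prove the second stage from scratch, using only textbook tools. There are two simplifications.
\begin{itemize}
\item The plug is the explicit hypersurface \eqref{eq:plug}, and its dynamics is controlled by the single inequality \eqref{eq:key}. There is no induction on the dimension and no smoothing of corners.
\item The transverse contact vector field is obtained by integrating along characteristics. No global Lyapunov function or handle decomposition is needed.
\end{itemize}
The articles \cite{BCHH,EP} obtain the stronger property of Weinstein convexity, which plays no role in the Main Theorem and which we do not discuss.

Several ideas are borrowed. Blocking a flow by finitely many plugs goes back to Wilson \cite{Wi}. The plan of doing so for characteristics and then removing retrograde orbits is that of \cite{BCHH,EP}; our requirements on a plug are modelled on those of \cite{EP}, and the sheared graph is a smooth relative of the mushroom. Theta functions are the flat model of the approximately holomorphic functions of Donaldson \cite{Do} and Giroux--Mohsen \cite{Gi02}, and inserting such functions in a formula for a contact form is suggested by Bourgeois \cite{Bo}. The integration along orbits adapts a device from hyperbolic dynamics, see Lewowicz \cite{Le}.

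\medskip
\textbf{Organization of this article:}
Section \ref{sec:example} shows the plug in dimension three. Section \ref{sec:prelim} contains the definitions and the criterion for convexity. The plug is constructed in Section \ref{sec:plug} and the Main Theorem is proved in Section \ref{sec:existence}. Section \ref{sec:open} raises a question about families. Two standard local facts are proved in an appendix.

\section{A motivating example}\label{sec:example}

In $(\R^3,\ker(dz+t\,dx))$ the characteristics of the plane $\{t=0\}$ are the lines parallel to the $x$-axis. Deform the plane into the surface
\[
(z,x)\longmapsto\big(z+a(x)\cos z,\ x,\ -c(x)\cos z\big).
\]
Its characteristics are directed by
\[
(1-a\sin z)\,\partial_x+(c-a')\cos z\,\partial_z .
\]
On a strip $|x|\leq\ell$ where $a(x)=x$ and $c=2$, the equations are $\dot x=1-x\sin z$ and $\dot z=\cos z$, so $\sin z$ never decreases. To enter the strip an orbit needs $\sin z\geq-1/\ell$, and to leave it on the other side it needs $\sin z\leq 1/\ell$. But $\sin z$ moves quickly while it is close to zero, so for large $\ell$ no orbit gets across.

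The reason is that the contact vector field with Hamiltonian $\cos z$ is the gradient of $\sin z$. In higher dimensions a theta function takes the place of $e^{iz}$.

\section{Preliminaries: singular forms and convexity}\label{sec:prelim}

Let $t$ be a defining function for a hypersurface $Z\subset M^{2n+1}$, given near $Z$. A contact form $\alpha$ on $M\setminus Z$ is \emph{$b^m$-contact} with critical set $Z$ if near $Z$ it equals $v\,dt/t^m+\gamma$, with $v$ and $\gamma$ smooth, and $t^m\alpha\wedge(d\alpha)^n$ extends across $Z$ as a volume form. A smooth $1$-form $\alpha$ is \emph{folded contact} if $\alpha\wedge(d\alpha)^n$ vanishes transversally; its zero set is the folding hypersurface.

Now let $\alpha$ be a smooth contact form, with kernel $\xi$ and Reeb field $R$. The contact vector field $V_H$ of a function $H$ is defined by $\alpha(V_H)=H$ and $\iota_{V_H}d\alpha=R(H)\alpha-dH$. The hypersurface $Z$ is \emph{convex} if some $V_H$ is transverse to it, and then $\Sigma=Z\cap\{H=0\}$ is its \emph{dividing set}.

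A two-sided hypersurface $Z$ is orientable. Choose a volume form $\Omega$ on it, and let $\beta$ be the pull-back of $\alpha$. Define the \emph{characteristic field} $X$ and a function $\mu$ on $Z$ by
\begin{equation}\label{eq:char}
\iota_X\Omega=n\,\beta\wedge(d\beta)^{n-1},\qquad (d\beta)^n=\mu\,\Omega .
\end{equation}
Then $\beta(X)=0$ and $\iota_Xd\beta=\mu\beta$. Indeed, when $d\beta$ is non-degenerate $X/\mu$ is the Liouville field of $\beta$, and these pointwise algebraic identities extend to degenerate $d\beta$ by continuity.

The zeros of $X$ are the points where $TZ=\xi$. There $\mu\neq0$, and a zero is called \emph{positive} or \emph{negative} according to the sign of $\mu$. An orbit is \emph{retrograde} if it runs from a negative zero to a positive one. Multiplying $\alpha$ or $\Omega$ by a positive function changes neither the oriented orbits nor the signs.

At a zero, the linearized flow at time $s$ multiplies the symplectic form $d\beta$ by $e^{\mu s}$. So the stable subspace of a positive zero and the unstable subspace of a negative zero are isotropic. For hyperbolic zeros this gives
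\begin{equation}\label{eq:dim}
\dim W^s(\text{positive zero})\leq n,\qquad \dim W^u(\text{negative zero})\leq n .
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $Z$ be closed. If every half-orbit of $X$ converges to a zero and no orbit is retrograde, then $Z$ is convex.
\end{lemma}

\begin{proof}
Let $\phi_s$ be the flow of $X$ and put $J_s=\exp\big(-\int_0^s\mu\circ\phi_r\,dr\big)$. Every point tends to a negative zero in forward time or to a positive zero in backward time. Hence $J_T+J_{-T}$ grows exponentially with $T$ at every point. By compactness there is an integer $S$ such that
\[
\sum_{T=1}^S T^{-2}(J_T+J_{-T})>4\quad\text{on all of }Z .
\]
Differentiating $J_r\cdot(J_s\circ\phi_r)=J_{r+s}$ at $r=0$ gives $X(J_s)-\mu J_s=\partial_sJ_s$. Therefore the function
\[
u=\sum_{T=1}^S T^{-2}\int_0^T(J_{-s}-J_s)\,ds
\]
satisfies
\[
\mu u-X(u)=\sum_{T=1}^S T^{-2}(J_T+J_{-T}-2)>0 .
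\]
Extend $u$ to a function $H$ on $M$. The form $\iota_{V_H}(\alpha\wedge(d\alpha)^n)$ pulls back to
\[
u\,(d\beta)^n+n\,\beta\wedge du\wedge(d\beta)^{n-1}=(\mu u-X(u))\,\Omega ,
\]
a volume form on $Z$. So $V_H$ is transverse to $Z$.
\end{proof}

\section{The theta plug}\label{sec:plug}

Let $Y=\R\times\C^{n-1}$ be the Heisenberg group, with points $y=(z,w)$, where $w_j=p_j+iq_j$, and product
\[
(z,w)(z',w')=\Big(z+z'+\tfrac12\sum(q_jp_j'-p_jq_j'),\ w+w'\Big).
\]
The contact form $\alpha_0=dz+\frac12\sum(p_jdq_j-q_jdp_j)$ and the frame
\[
R=\partial_z,\qquad A_j=\partial_{p_j}+\tfrac12q_j\partial_z,\qquad B_j=\partial_{q_j}-\tfrac12p_j\partial_z
\]
are left-invariant. We use the metric for which this frame is orthonormal. The contact vector field of a function $F$ on $Y$ is
\begin{equation}\label{eq:ham}
V_F=FR+\sum\big(A_j(F)B_j-B_j(F)A_j\big).
\end{equation}

\begin{lemma}\label{lem:theta}
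There are functions $f,g:Y\to\R$, invariant under a cocompact lattice, such that
\[
V_f=\nabla g,\qquad R(g)=f,\qquad R(f)=-g,
\]
and $g$ is a Morse function having $0$ as a regular value.
\end{lemma}

\begin{proof}
By \eqref{eq:ham}, the three identities hold whenever $\vartheta=f+ig$ solves the left-invariant linear system
\begin{equation}\label{eq:CR}
R\vartheta=i\vartheta,\qquad (A_j+iB_j)\vartheta=0 .
\end{equation}
The $2n-1$ functions $\vartheta_0=e^{iz-|w|^2/4}$, $w_j\vartheta_0$ and $iw_j\vartheta_0$ are solutions. At the origin, the differentials of their imaginary parts are the orthonormal basis $dz,dq_j,dp_j$.

For $N>0$ with $N^2\in4\pi\Z$, the set $\Lambda=2\pi\Z\times(N\Z[i])^{n-1}$ is a cocompact lattice. Given $y_0\in Y$, replace each of the above solutions $\vartheta$ by the $\Lambda$-invariant solution
\[
y\longmapsto\sum_{\gamma\in\Lambda/2\pi\Z}\vartheta(y_0^{-1}\gamma y).
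\]
At $y_0$, the differential of the term $\gamma=(z,w)$ has norm at most $C(1+|w|^2)e^{-|w|^2/4}$. So the terms with $w\neq0$ have a total contribution that tends to $0$ as $N\to\infty$, uniformly in $y_0$. For a fixed large $N$, the differentials of the imaginary parts thus still form a basis at $y_0$.

As $\Lambda\backslash Y$ is compact, there are finitely many invariant solutions whose imaginary parts have differentials spanning every cotangent space. By Sard's theorem, a generic real linear combination $\vartheta=f+ig$ of them has $g$ Morse. If $g$ and $dg$ both vanished at a point, then so would $\vartheta$ and $d\vartheta$, by \eqref{eq:CR}. Since $\vartheta(z+s,w)=e^{is}\vartheta(z,w)$, the function $g$ would have a line of critical points, which is impossible.
\end{proof}

Consider the hypersurface $Y\times\R=\{t=0\}$ in $(Y\times\R^2,\ker(\alpha_0+t\,dx))$. For the volume form $\Omega=n\,dx\wedge\alpha_0\wedge(d\alpha_0)^{n-1}$ its characteristic field is $\partial_x$. When we deform it, we pull the new characteristic field back to $Y\times\R$.

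\begin{proposition}\label{prop:plug}
Let $D\subset Y$ be open and bounded, let $K\subset D$ be compact and let $\epsilon>0$. There is an isotopy of embeddings of $\{t=0\}$, compactly supported in $D\times(0,1)$ and moving points by less than $\epsilon$, after which the characteristic field has the following properties.
\begin{enumerate}
\item[(P1)] The projection to $Y$ of every orbit has diameter less than $\epsilon$.
\item[(P2)] No orbit that meets $K\times\R$ passes from $x=0$ to $x=1$.
\item[(P3)] The zeros are hyperbolic, every bounded half-orbit converges to a zero, and no orbit is retrograde.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The formula.} Take $f,g$ from Lemma \ref{lem:theta}, and $\ell$ so large that
\begin{equation}\label{eq:ell}
|\nabla g|\geq2/\ell\quad\text{wherever}\quad|g|\leq1/\ell .
\end{equation}
Fix functions $a(x)$ and $c(x)$, supported in some interval $(-r,r)$, such that
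\[
a(x)=x\ \text{ on }[-\ell,\ell],\qquad|a'|\leq1,\qquad 0\leq c\leq2,\qquad c=2\ \text{ on }\supp a .
\]
For a compactly supported function $F$ on $Y$ consider
\begin{equation}\label{eq:plug}
(z,w,x)\longmapsto\big(z+aF,\ w,\ x,\ -cF\big)\in Y\times\R^2 .
\end{equation}
This is the graph $t=-cF$ followed by the shear $z\mapsto z-a(x)t/2$. So it is an embedding, and scaling $F$ to zero gives an isotopy to the inclusion. The induced form is $\beta=\alpha_0+d(aF)-cF\,dx$, and
\begin{align*}
\beta\wedge(d\beta)^{n-1}={}&(1+aR(F))\,\alpha_0\wedge(d\alpha_0)^{n-1}-(c-a')F\,dx\wedge(d\alpha_0)^{n-1}\\
&-(n-1)\,c\,dx\wedge\alpha_0\wedge dF\wedge(d\alpha_0)^{n-2}.
\end{align*}
Under \eqref{eq:char} the three terms correspond to $(1+aR(F))\partial_x$, $(c-a')FR$ and $c(V_F-FR)$. Together with $d\beta=d\alpha_0+c\,dx\wedge dF$, this gives
\begin{equation}\label{eq:field}
X=(1+aR(F))\,\partial_x+W,\qquad W=cV_F-a'FR,\qquad \mu=cR(F).
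\end{equation}

Let $\chi_0:Y\to[0,1]$ be supported in $D$ and equal to $1$ near $K$. For $k\geq1$ the dilation $\Delta_k(z,w)=(z/k^2,w/k)$ is $1/k$-Lipschitz. We take
\[
F=\chi f,\qquad \chi=\lambda\cdot\chi_0\circ\Delta_k ,
\]
where $k$ is large and $\lambda\in[1,2]$ will be chosen last. Then $|d\chi|=O(1/k)$. The required deformation is the image of \eqref{eq:plug} under the contactomorphism
\[
(y,x,t)\longmapsto\Big(\Delta_k(y),\ \frac{x+r}{2r},\ \frac{2rt}{k^2}\Big).
\]
It is supported in $D\times(0,1)$ and moves points by $O(1/k^2)$. We study it before this rescaling.

By \eqref{eq:ham}, $V_F=\chi\nabla g+f\,(V_\chi-\chi R)$ and $|V_\chi-\chi R|\leq|d\chi|$. Moreover $|a'|\leq c/2$ and $|f|=|R(g)|\leq|\nabla g|$. This yields the basic inequality
\begin{equation}\label{eq:key}
|W-c\chi\nabla g|\leq c\,\big(\tfrac12\chi+|d\chi|\big)\,|\nabla g| .
\end{equation}

\emph{Proof of} (P1). Fix $\delta>0$ with $3\delta\max|a|\max(|f|+|g|)\leq\frac12$, and let $k$ be so large that $|d\chi|\leq\delta/4$. We bound the length of the projection to $Y$ of an orbit arc in two cases.

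(i) \emph{The arc lies in $\{\chi\leq2\delta\}$.} Then $|aR(F)|\leq\frac12$, so $\dot x\geq\frac12$. The field $W$ vanishes for $|x|\geq r$, and $|W|\leq8\delta\max|\nabla g|$ by \eqref{eq:key}. So the length is at most $32r\delta\max|\nabla g|$.

(ii) \emph{The arc lies in $\{\chi\geq\delta\}$.} There the right side of \eqref{eq:key} is at most $\frac34c\chi|\nabla g|$, so
\begin{equation}\label{eq:lyap}
W(g)\geq\tfrac14c\chi|\nabla g|^2\geq\tfrac17|W|\,|\nabla g| .
\end{equation}
In particular $g$ does not decrease. Since $g$ is Morse on the compact quotient, its set $\mathcal C$ of critical values is finite, and $|\nabla g|^2\geq\kappa\dist(g,\mathcal C)$ for some $\kappa>0$. As $W$ vanishes where $\nabla g$ does, the length is at most
\[
7\int_{\min g}^{\max g}\frac{dv}{\sqrt{\kappa\dist(v,\mathcal C)}}<\infty .
\]

Let $\rho$ exceed both bounds; it does not depend on $k$ or $\lambda$. For large $k$ the function $\chi$ varies by at most $\delta$ on each ball of radius $\rho$, so each such ball lies in $\{\chi\leq2\delta\}$ or in $\{\chi\geq\delta\}$. Hence the projection of the orbit through $(y,x)$ can never leave the ball of radius $\rho$ about $y$, and the whole orbit is of type (i) or (ii). After rescaling, its projection has length at most $\rho/k<\epsilon$.

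\emph{Proof of} (P2). For large $k$, an orbit that meets $\Delta_k^{-1}(K)\times\R$ stays in the region where $\chi\equiv\lambda$. There, for $|x|\leq\ell$, equation \eqref{eq:field} gives
\[
\dot x=1-\lambda xg,\qquad \dot g=\lambda\,(2|\nabla g|^2-f^2)\geq|\nabla g|^2 .
\]
Suppose that an arc of the orbit crosses the strip $|x|\leq\ell$ from $x=-\ell$ to $x=\ell$. At both ends $\dot x\geq0$, so $g\geq-1/(\lambda\ell)$ at the start and $g\leq1/(\lambda\ell)$ at the end. By monotonicity $|g|\leq1/(\lambda\ell)\leq 1/\ell$ along the arc. Then $\dot x\leq2$, so the crossing takes time at least $\ell$. By \eqref{eq:ell}, $g$ increases by at least $4/\ell$ during this time, a contradiction.

\emph{Proof of} (P3). Zeros, and orbits with a bounded half, are of type (ii). At a zero $a\neq0$, so $c=2$, and $\nabla g=0$ by \eqref{eq:lyap}. At a critical point of $g$ we have $f=0$ and $R(F)=-\chi g$. So the zeros are the points $(y,x)$ with
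\[
\nabla g(y)=0,\qquad a(x)\chi(y)g(y)=1,
\]
and there $\mu=-2\chi g$. Thus $g>0$ at negative zeros and $g<0$ at positive ones. Since $g$ does not decrease, no orbit is retrograde.

Only finitely many critical points $y$ have $\chi(y)\neq0$. By Sard's theorem we can choose $\lambda$ so that all the corresponding numbers $1/(\chi(y)g(y))$ are regular values of $a$. Then there are finitely many zeros. At a zero $(y,x)$ the linearization of $X$ is block triangular, because $W$ vanishes on $\{y\}\times\R$. The block along $x$ is $-a'\chi g\neq0$. Let $L$ be the block along $Y$ and $G$ the Hessian of $g$. The second order part of \eqref{eq:lyap} reads $\langle Lv,Gv\rangle\geq\frac12\chi|Gv|^2$. So $\langle v,Gv\rangle$ strictly increases along non-zero solutions of $\dot v=Lv$, and $L$ has no eigenvalue on the imaginary axis. The zero is therefore hyperbolic.

Finally, the projection of a bounded half-orbit has finite length, so it converges to some $y$. The limit set is then an invariant compact segment of $\{y\}\times\R$. If it were not a point, it would have an interior point $(y,x_*)$ at which $\dot x\neq0$. The half-orbit could eventually cross the level $x_*$ in one direction only, and so could not accumulate on both sides of it. Hence the limit set is a single zero.
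\end{proof}

\section{Existence of singular contact structures along a given hypersurface}\label{sec:existence}

We quote the existence theorem for smooth contact structures.

\begin{theorem}[{\cite[Theorem 1.1]{BEM}}]\label{thm:bem}
An almost contact structure on $M$ which is contact near a closed, possibly empty, subset $A$ is homotopic relative to $A$ to a contact structure.
\end{theorem}

The next statement is the approximation theorem of Honda and Huang, which we shall deduce from Proposition \ref{prop:plug} and Lemma \ref{lem:criterion}.

\begin{theorem}\label{thm:convex}
A closed two-sided hypersurface $Z$ in a contact manifold $(M,\ker\alpha)$ can be made convex by an arbitrarily $C^0$-small isotopy of embeddings.
\end{theorem}

We first explain how the Main Theorem follows. This is the substitution of \cite{MO}.

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm:bem} gives a contact form on $M$. Extend the isotopy of Theorem \ref{thm:convex} to $M$ and pull the form back. We obtain a contact form $\alpha$ for which $Z$ itself is convex. If such a form is given, we start from it instead.

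The flow of a small constant multiple of the transverse contact vector field gives an arbitrarily thin neighbourhood $Z\times[-1,1]$ on which $\ker\alpha$ is invariant under $\partial_t$. After multiplying $\alpha$ by a positive function, we have $\alpha=u\,dt+\beta$ there, with $u\in C^\infty(Z)$, $\beta\in\Omega^1(Z)$ and $\Sigma=\{u=0\}$. For a function $\psi(t)$ equal to $1$ near $\pm1$, put $\alpha_\psi=u\,\psi(t)\,dt+\beta$, extended by $\alpha$ to the rest of $M$. Then
\begin{equation}\label{eq:sub}
\alpha_\psi\wedge(d\alpha_\psi)^n=\psi\,dt\wedge\big(u(d\beta)^n+n\beta\wedge du\wedge(d\beta)^{n-1}\big)=\psi\,\alpha\wedge(d\alpha)^n .
\end{equation}
For (1), let $\sigma(t)$ equal $\pm1$ near $\pm1$ and have a single zero, simple and at $t=0$; take $\psi=\sigma^{-m}$. For (2) and (3), let $\sigma$ equal $1$ near $\pm1$ and have exactly two zeros, simple and at $t=0$ and $t=\frac12$; take $\psi=\sigma^{-m}$ and $\psi=\sigma$ respectively. By \eqref{eq:sub} these forms are as required, with $\sigma$ as defining function.

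In (1) and (2) we have $\alpha_\psi(\sigma^m\partial_t)=u$. So along the critical set the image of $\ker\alpha_\psi$ in $TM$ is $TZ$ where $u\neq0$, and is $\ker\beta$ where $u=0$. At the latter points \eqref{eq:sub} gives $\beta\wedge du\wedge(d\beta)^{n-1}\neq0$. Hence the rank drops by one exactly along $\Sigma$, which is a smooth hypersurface of $Z$ on which $\beta$ is a contact form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By Lemma \ref{lem:local}(b) we may assume that the zeros of $X$ are hyperbolic. By the Hartman--Grobman theorem the zero set has an open neighbourhood $U$ such that every half-orbit contained in $U$ converges to a zero, and no non-constant orbit is contained in $U$.

\emph{Step 1: choosing boxes.} A \emph{box} is a subset $\overline D\times[0,1]$ of $Z$ in a chart as in Lemma \ref{lem:local}(a), with $D\subset Y$ a ball. Any interval can be normalized to $[0,1]$ by an affine change of $x$ and a rescaling of $t$.

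Cover $Z\setminus U$ by finitely many boxes. We go through them in turn, choosing disjoint closed discs transverse to $X$. A segment $\{y\}\times[0,1]$ of the current box meets the discs already chosen in a finite set. So for a small ball $D_y$ about $y$, the disc $\overline D_y\times\{x\}$ misses them for all $x$ in some interval. Finitely many of the concentric open balls of half the radius cover $\overline D$, and we place the corresponding discs at distinct levels $x$.

Thickening all these discs slightly, we obtain disjoint boxes $Q_j=\overline D_j\times[0,1]$ and closed balls $K_j\subset D_j$ such that every non-constant orbit of $X$ meets one of the open \emph{cores} $\operatorname{int}K_j\times(0,1)$. Let $U_0$ be an open neighbourhood of the zeros whose closure lies in $U$ and misses the boxes. Put $O=Z\setminus(\overline U_0\cup\bigcup Q_j)$.

\emph{Step 2: inserting plugs.} Apply Proposition \ref{prop:plug} to each pair $(D_j,K_j)$, with the same small $\epsilon$. In addition, allow $Z$ to be moved over $O$ to the graph, in a fixed tubular neighbourhood, of a smooth function $h$ that vanishes outside $O$ and has $\|h\|_{C^2}<\epsilon$. We claim that for small $\epsilon$, and all such $h$, every half-orbit of the new characteristic field converges to a zero.

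Suppose not, and take non-convergent half-orbits $\gamma_i$ for a sequence $\epsilon_i\to0$. By (P3), $\gamma_i$ crosses every box that it enters. Replace each crossing by the segment $\{y\}\times[0,1]$ with the same entry point, followed by a jump to the true exit point. By (P2) the resulting path avoids the cores, and by (P1) its jumps are smaller than $\epsilon_i$. The times between jumps have a positive lower bound independent of $i$. Between jumps the path follows a vector field that tends to $X$ in $C^1$ as $i\to\infty$.

The path is not eventually contained in $U_0$, since $\gamma_i$ does not converge. Put the origin of time at a point outside $U_0$, at time distance at least $i$ from the beginning of the path. A subsequence of these paths then converges, uniformly on compact time intervals, to a full non-constant orbit of $X$. This orbit meets an open core, hence so do the paths. The contradiction proves the claim. Fix such an $\epsilon$ and the plugs.

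\emph{Step 3: removing retrograde orbits.} All zeros are hyperbolic and lie outside $\overline O$. Let $S^-$ be the union of the boundary spheres of small local unstable discs of the negative zeros. Define $S^+$ likewise from local stable discs of the positive zeros. These discs lie outside $\overline O$ and do not depend on $h$, and $\dim S^\pm\leq n-1$ by \eqref{eq:dim}. Let $e(h,p,s)$ be the position at time $s$ of the orbit through $p\in S^-$.

The functions $h$ of Step 2 form a Baire space in the $C^\infty$ topology. For each integer $T>0$, those for which $e(h,\cdot,\cdot)$ maps $S^-\times[0,T]$ into the complement of $S^+$ form an open subset. We show that it is dense.

Suppose that $e(h,p,s)\in S^+$. This arc belongs to a retrograde orbit, so it is embedded. The orbit lies neither in $\overline U_0$ nor, by (P3), in a single $Q_j$, so the arc meets $O$. Inside $O$ take a small box of the current hypersurface that meets the arc in just one interior segment $\{y\}\times[0,1]$. By \eqref{eq:field} with $a=0$, a small graph $t=-c(x)F$ supported in this box has characteristic field $\partial_x+cV_F$. It moves the exit point by the flow of $V_F$ for time $\int c$, and by \eqref{eq:ham} the vector $V_F(y)$ is arbitrary. Thus variations of $h$ and $s$ move $e(h,p,s)$ to first order in every direction.

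By compactness of $S^-\times[0,T]$, the map $e$ is therefore transverse to $S^+$ on a finite-dimensional family of functions through $h$. By Sard's theorem it remains transverse for almost every individual member of the family. Since
\[
\dim(S^-\times[0,T])+\dim S^+\leq2n-1<\dim Z,
\]
for such a member it misses $S^+$. This proves density.

By Baire's theorem some $h$ works for all $T$. The corresponding hypersurface has no retrograde orbit, so it is convex by Step 2 and Lemma \ref{lem:criterion}.
\end{proof}

\begin{remark}\label{rem:open}
Conclusions (1)--(3) also hold for a non-compact, properly embedded, two-sided $Z$. The non-vanishing of $u(d\beta)^n+n\beta\wedge du\wedge(d\beta)^{n-1}$ is an open differential relation on pairs $(u,\beta)$, invariant under diffeomorphisms of $Z$. Up to homotopy, its formal solutions are the almost contact structures on $Z\times\R$. By Gromov's theorem \cite{Gr}, on a connected non-compact manifold every formal solution of such a relation is homotopic to a genuine one. Using this on the non-compact components of $Z$, and Theorems \ref{thm:bem} and \ref{thm:convex} on the compact ones, we obtain a contact form $u\,dt+\beta$ near a closed tubular neighbourhood $Z\times[-1,1]$, in the given homotopy class. Theorem \ref{thm:bem} extends it to $M$, and \eqref{eq:sub} applies. If $Z$ is already convex, one can use its own pair $(u,\beta)$, and the description of $\Sigma$ is unchanged.
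\end{remark}

\section{Open problems}\label{sec:open}

We have treated one hypersurface at a time. For one-parameter families, the failure of convexity is described in \cite{BCHH} by bypass attachments. It would be interesting to know whether the isotopy obtained by scaling $F$ in \eqref{eq:plug} gives an equally short proof of that result, and whether it helps to classify $b^m$-contact structures in higher dimensions.

\appendix

\section{Local models near a hypersurface}

The following facts are standard; compare \cite[Section 3.1]{EP}.

\begin{lemma}\label{lem:local}
Let $Z$ be a closed two-sided hypersurface in $(M,\ker\alpha)$.
\begin{enumerate}
\item[(a)] Near a point where $X\neq0$ there are coordinates $(y,x,t)\in Y\times\R^2$ in which $Z=\{t=0\}$, the form $\alpha$ is a positive multiple of $\alpha_0+t\,dx$, and $X$ is a positive multiple of $\partial_x$.
\item[(b)] After a $C^\infty$-small perturbation of $Z$, all zeros of $X$ are hyperbolic.
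\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:char}, $\beta$ is a contact form on a transversal to $X$ in $Z$. Take Darboux coordinates $y$ on it and let $x$ be the flow parameter. Since $\beta(X)=0$ and $\mathcal L_X\beta=\mu\beta$, we can rescale $\alpha$ so that $\beta=\alpha_0$. Extend the coordinates to $M$ with $\partial_t\in\xi$ along $Z$. At points of $Z$ we then have $\alpha=\alpha_0$ and $d\alpha=d\alpha_0+dt\wedge\eta$ for some $1$-form $\eta$, and the contact condition reads $\eta(\partial_x)\neq0$. Choose the sign of $t$ so that $\eta(\partial_x)>0$. The segment from $\alpha$ to $\alpha_0+t\,dx$ consists of contact forms near the point and is constant along $Z$. Gray's argument gives the required change of coordinates, fixing $Z$ pointwise.

(b) In a Darboux chart with form $dz+\frac12\sum_{j=1}^n(p_jdq_j-q_jdp_j)$ centred at a zero, $Z$ is a graph $z=\varphi(p,q)$. Up to a non-vanishing factor, $X$ is half the radial field plus the Hamiltonian field of $\varphi$. By Sard's theorem, adding small generic linear functions to $\varphi$, suitably cut off, in finitely many such charts makes all zeros non-degenerate. Now centre a chart at each zero, so that $\varphi(0)=0$ and $d\varphi(0)=0$, and write the eigenvalues as $\frac12+\nu_j$. Replacing $\varphi$ near the origin by $\tau\varphi$ changes them to $\frac12+\tau\nu_j$. For generic $\tau$ close to $1$ none of these is on the imaginary axis, and no new zero appears.
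\end{proof}

\end{document}
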